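\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pl}{\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf A SCALAR PROOF OF THE PHONG--STURM}\\
\bigskip
{\Large\bf THEOREM ON K\"AHLER SURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Non-negative bisectional curvature survives the K\"ahler-Ricci flow (Bando \cite{B}, Mok \cite{M}), while non-negative Ricci curvature in general does not (Knopf \cite{K}, M\'aximo \cite{Ma}). Phong and Sturm \cite{PS} proved that it does on a compact surface whose traceless curvature operator is 2-nonnegative, and that this condition persists as well. Chen and Li \cite{CL} simplified their argument and extended it to all dimensions. The shortest earlier route that we know uses two observations of Cao and Hamilton. The first is that non-negative orthogonal bisectional curvature is preserved (see Gu-Zhang \cite{GZ}, Wilking \cite{Wi}, and, in terms of isotropic curvature, Hamilton \cite{H2}). The second is that non-negative Ricci curvature is then preserved too (see Chen \cite{C}). All of these proofs rest on the evolution equation of the full curvature tensor, rewritten in moving frames, and on a maximum principle for tensors such as Hamilton's \cite{H1}.

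\medskip

The proof given here needs none of these three tools. For a holomorphic form $\sigma$ in a fixed chart, the function $\pl_1\pl_{\bar1}|\sigma|^2$ touches a curvature component from above: the orthogonal bisectional curvature if $\sigma=dz^2$, and the Ricci curvature if $\sigma=dz^1\wedge dz^2$. Both halves of the theorem then come from the scalar identity $(\pl_t-\Delta)|\sigma|^2=-|\nabla\sigma|^2$ and one application of the second derivative test. No result on geometric flows is quoted.

\medskip

This identity is the usual parabolic Bochner formula. The nearest precedent for our use of it is Wan \cite{Wa}, who recovers Mok's theorem from a scalar equation for the dual metric, through a maximum principle for $(1,1)$-forms on a projective bundle. The pointwise algebra is also known. The passage to orthogonal bisectional curvature in \S2.1 is in \cite{CL}, the rotation of the frame in Case I below is in \cite{GZ}, and the diagonalization in Case II is in \cite{C,CL}.

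\section{Holomorphic forms along the flow}

Let $X$ be a compact complex surface, and let $g_{\bar kj}(t)$ be K\"ahler metrics solving $\dot g_{\bar kj}=-R_{\bar kj}+\mu g_{\bar kj}$, where $\mu$ is a constant or a function of $t$. If $c=\exp(-\int_0^t\mu)$, then $cg$ solves the equation with $\mu=0$ in the time variable $\int_0^tc$. The properties we study are unchanged by scaling, so we take $\mu=0$. Our conventions are
\[
R_{\bar kj\bar ml}=-\pl_j\pl_{\bar k}g_{\bar ml}+g^{r\bar s}\,\pl_jg_{\bar sl}\,\pl_{\bar k}g_{\bar mr},
\qquad
R_{\bar kj}=g^{l\bar m}R_{\bar kj\bar ml},
\qquad
R=g^{j\bar k}R_{\bar kj}.
\]
The curvature tensor is symmetric in $j,l$ and in $\bar k,\bar m$. We write $B(V,W)=R_{\bar kj\bar ml}V^j\bar V^kW^l\bar W^m$, and $L=\pl_t-g^{j\bar k}\pl_j\pl_{\bar k}$. The operator $L$ is applied only to functions.

\medskip

In a holomorphic chart independent of $t$, consider either of the following forms $\sigma$, with $u=|\sigma|^2$:
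\[
\begin{array}{llll}
{\rm (I)}&\sigma=dz^2,& u=g^{2\bar2},&\nabla_{\bar k}\nabla_j\sigma=g^{2\bar m}R_{\bar kj\bar ml}\,dz^l;\\[4pt]
{\rm (II)}&\sigma=dz^1\wedge dz^2,\quad& u=1/\det g,\quad&\nabla_{\bar k}\nabla_j\sigma=R_{\bar kj}\,\sigma.
\end{array}
\]
Set $\Theta_{\bar kj}=\langle\nabla_{\bar k}\nabla_j\sigma,\sigma\rangle$. With $W=g^{l\bar2}\pl_l$, we have
\begin{equation}\label{theta}
{\rm (I)}\quad\Theta_{\bar kj}=R_{\bar kj\bar ml}W^l\bar W^m,
\qquad\qquad
{\rm (II)}\quad\Theta_{\bar kj}=uR_{\bar kj}.
\end{equation}
Note that $W\perp\pl_1$ and $|W|^2=g^{2\bar2}$, at all points of the chart and at all times. Since $\sigma$ is holomorphic, the product rule gives
\begin{equation}\label{hess}
\pl_j\pl_{\bar k}u=\Theta_{\bar kj}+\langle\nabla_j\sigma,\nabla_k\sigma\rangle.
\end{equation}
The flow gives $\dot u=R_{\bar ml}W^l\bar W^m$ in (I) and $\dot u=Ru$ in (II). In both cases $\dot u=g^{j\bar k}\Theta_{\bar kj}$, so that
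\begin{equation}\label{bochner}
Lu=-|\nabla\sigma|^2.
\end{equation}

Now fix a point $p$, a time $t_0$, and a $g(t_0)$-unitary frame $e_1,e_2$ at $p$. Take the chart to be normal in the sense of Bochner \cite{Bo}: at $(p,t_0)$,
\[
\pl_j=e_j,\qquad \pl_lg_{\bar kj}=0,\qquad \pl_l\pl_mg_{\bar kj}=0.
\]
(From any chart $x$ centered at $p$ with $\pl/\pl x^j=e_j$ there, pass to $z^k=x^k+\frac12\pl_lg_{\bar kj}(p)x^jx^l+\frac16\pl_l\pl_mg_{\bar kj}(p)x^jx^lx^m$. The coefficients are symmetric in the unbarred indices because $g$ is K\"ahler.) At $(p,t_0)$, the components of $\nabla\sigma$ then vanish together with their $\pl_1$-derivatives, and $\pl_1\pl_{\bar1}g^{j\bar k}=R_{\bar11\bar jk}$. Applying $\pl_1\pl_{\bar1}$ to (\ref{bochner}), we find at $(p,t_0)$
\begin{equation}\label{Q}
Q:=L(\pl_1\pl_{\bar1}u)=\sum_{j,k}R_{\bar11\bar jk}\,\Theta_{\bar kj}-\sum_j|\nabla_{\bar1}\nabla_j\sigma|^2.
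\end{equation}
At the same point, $u$ and $g_{\bar11}$ equal $1$ and have zero gradient, $Lu=0$, and $Lg_{\bar11}=-R_{\bar11}+\sum_jR_{\bar jj\bar11}=0$. Hence, for any smooth function $\delta$,
\begin{equation}\label{LF}
L\big(\pl_1\pl_{\bar1}u+\delta\,g_{\bar11}u\big)=Q+L\delta\qquad\hbox{at }(p,t_0).
\end{equation}

\subsection{The eigenvalue condition in a unitary frame}

In a unitary frame, the traceless real $(1,1)$-forms are the traceless Hermitian $2\times2$ matrices $\phi$. The traceless curvature operator $S$ is the symmetric operator on this 3-dimensional space with quadratic form
\[
S(\phi,\phi)=\sum R_{\bar kj\bar ml}\,\phi_{\bar jk}\,\phi_{\bar lm}.
\]
(The trace terms subtracted in \cite{PS} vanish on such $\phi$.) Let $m_1\le m_2\le m_3$ be its eigenvalues. Then $m_1+m_2$ is the least trace of this form on a 2-plane. In a unitary frame which diagonalizes the normal to the plane, the plane has the orthonormal basis
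\[
\phi_\zeta=\frac1{\sqrt2}\begin{pmatrix}0&\bar\zeta\\ \zeta&0\end{pmatrix},\qquad\zeta=1,\ \sqrt{-1}.
\]
Conversely, each unitary frame defines such a plane. Since $S(\phi_\zeta,\phi_\zeta)=R_{\bar11\bar22}+\re(\zeta^2R_{\bar12\bar12})$, the trace on the plane is $2R_{\bar11\bar22}$. Thus
\begin{equation}\label{m12}
m_1+m_2=2\min_{\rm unitary\ frames}R_{\bar11\bar22}.
\end{equation}

\subsection{Preservation of the two curvature conditions}

{\bf Theorem} (Phong-Sturm \cite{PS}){\bf .}
{\it Let $g(t)$ solve the K\"ahler-Ricci flow on a compact complex surface $X$. Assume that at $t=0$ the Ricci curvature is non-negative on $X$ and positive at some point, and that $m_1+m_2\ge0$ on $X$. Then the same is true at every time $t>0$ of the flow.}

\bigskip

{\it Proof}. Let $[0,T]$ be any compact interval on which the flow is defined, and let $\Lambda$ bound the absolute value of $B$ on pairs of unit vectors over $X\times[0,T]$. For $\epsilon>0$, set $\delta(t)=\epsilon e^{(4\Lambda+1)t}$. We claim that for $t\in[0,T]$, in every $g(t)$-unitary frame,
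\begin{equation}\label{claim}
{\rm (I)}\quad R_{\bar11\bar22}>-\delta,\qquad\qquad{\rm (II)}\quad R_{\bar11}>-\delta.
\end{equation}
This holds at $t=0$, by hypothesis and (\ref{m12}). If the claim is false, compactness gives a first time $t_0>0$ at which one of the two becomes an equality, in some frame $e_1,e_2$ at some point $p$. Take the normal chart for this frame, and the form $\sigma$ with the same label as that inequality. By (\ref{hess}), (\ref{theta}) and the choice of $t_0$,
\[
\pl_1\pl_{\bar1}u\ \ge\ \Theta_{\bar11}\ \ge\ -\delta\,g_{\bar11}u
\]
throughout the chart for $t\le t_0$, with equalities at $(p,t_0)$. So the function in (\ref{LF}) attains there its minimum over $t\le t_0$. Its time derivative is then $\le0$ and its Laplacian is $\ge0$, whence
\begin{equation}\label{test}
Q+L\delta\le0.
\end{equation}
As $L\delta=(4\Lambda+1)\delta$, we reach a contradiction once we show that $Q\ge-4\Lambda\delta$. At $(p,t_0)$, write $K=R_{\bar11\bar22}$, $H_1=R_{\bar11\bar11}$ and $H_2=R_{\bar22\bar22}$.

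\medskip

{\it Case I}: $K=-\delta$. Let $\alpha=R_{\bar11\bar21}$ and $\beta=R_{\bar22\bar21}$. For $\zeta\in\mathbb C$, the vectors $e_1+\zeta e_2$ and $e_2-\bar\zeta e_1$ are orthogonal, of length $1+O(|\zeta|^2)$, and
\[
B(e_1+\zeta e_2,\,e_2-\bar\zeta e_1)=K+2\re\big(\bar\zeta(\beta-\alpha)\big)+O(|\zeta|^2).
\]
Our frame minimizes $R_{\bar11\bar22}$, so $\alpha=\beta$. Each sum in (\ref{Q}) has four terms, and
\begin{align*}
Q&=\sum_{j,k}R_{\bar11\bar jk}R_{\bar kj\bar22}-\sum_{j,l}|R_{\bar1j\bar2l}|^2\\
&=\big(KH_1+KH_2+2\re(\alpha\bar\beta)\big)-\big(2K^2+|\alpha|^2+|\beta|^2\big)\\
&=K(H_1+H_2-2K)\ \ge\ -4\Lambda\delta.
\end{align*}

{\it Case II}: $R_{\bar11}=-\delta$. Here $e_1$ is an eigenvector for the least Ricci eigenvalue, so $R_{\bar12}=0$ and $0\le R_{\bar22}-R_{\bar11}=H_2-H_1\le2\Lambda$. Since $R_{\bar11}=H_1+K$ and $K\ge-\delta$, (\ref{Q}) gives
\[
Q=H_1R_{\bar11}+KR_{\bar22}-R_{\bar11}^2=K(R_{\bar22}-R_{\bar11})\ \ge\ -2\Lambda\delta.
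\]
This proves (\ref{claim}). Letting $\epsilon\to0$ and using (\ref{m12}), we see that $m_1+m_2$ and the Ricci curvature stay non-negative.

\medskip

Finally, let $\omega$ be the K\"ahler form, $\rho$ the Ricci form, and $\lambda_1,\lambda_2\ge0$ the Ricci eigenvalues. The closed form $\rho=-\sqrt{-1}\,\pl\bar\pl\log\det g$ changes with $t$ by an exact form. By Stokes' theorem, $\int_X\rho^2=\int_X\lambda_1\lambda_2\,\omega^2$ is independent of $t$. It is positive at $t=0$, so at each time there is a point where $\lambda_1,\lambda_2>0$. Q.E.D.

\bigskip

{\it Remark}: If $X$ is connected, the Ricci curvature is in fact positive everywhere for $t>0$. Let $f$ solve the heat equation $Lf=0$, with a smooth initial value $f_0\ge0$, $f_0\not\equiv0$, such that $R_{\bar kj}\ge f_0\,g_{\bar kj}$ at $t=0$. Repeat the argument for inequality (II) alone, with $\delta=\epsilon(1+t)-f$. We now know that $K\ge0$, so Case II gives $Q\ge0$, while $L\delta=\epsilon$. This contradicts (\ref{test}). Hence $R_{\bar kj}\ge f\,g_{\bar kj}$, and $f>0$ for $t>0$ by the scalar strong maximum principle.

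\end{document}
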